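\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat{s}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALGRobust}{\ALG^{\mathrm{robust}}}
\newcommand{\ALGOnline}{\ALG^{\mathrm{online}}}

\title{A Short Proof for Online Page Migration with ML Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk, Mallmann-Trenn, Mitrovi\'c and Rubinfeld studied page migration with a predicted request sequence. Suppose that moving the page costs $D$ per unit of distance, and that at most a $q$ fraction of any $\eps D$ consecutive predictions are wrong. They obtained competitive ratio $(1+\eps)(1+O(q))$ in general metrics and $1+O(q)$ in uniform metrics. We prove both statements at once, by a one-step induction and a double count. The proof shows that following the optimal solution for the prediction is $\frac{1+2q}{1-2q}$-competitive in every metric space. This removes the factor $1+\eps$, and it is tight for that algorithm. The same inequality gives a short analysis of a fallback option that is $O(1/q)$-competitive on all inputs.
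\end{abstract}

\section{Introduction}

A learning-augmented online algorithm receives a forecast of its input, which may contain errors. The most direct use of a forecast is to solve the predicted instance offline and execute that solution on the real one. For caching, such blind trust can be very costly~\cite{LV}. Indyk, Mallmann-Trenn, Mitrovi\'c and Rubinfeld~\cite{IMMR} found that \emph{page migration}~\cite{BS} behaves much better.

In this problem a page lives in a metric space and serves requests that arrive one at a time. A request costs its distance to the page, and a move costs $D$ times its length. Without predictions, there is a $4$-competitive deterministic algorithm~\cite{BBM} and a $3$-competitive randomized one~\cite{W}, and no deterministic algorithm has a ratio below $3$~\cite{BS}. Now suppose that at most a $q$ fraction of any $\eps D$ consecutive requests are mispredicted, where $q$ is below a small constant. The main theorem of~\cite{IMMR} (Theorem~1 there) gives
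\begin{enumerate}
\item[(A)] a $(1+\eps)(1+O(q))$-competitive algorithm in general metric spaces, and
\item[(B)] a $(1+O(q))$-competitive algorithm in uniform metric spaces.
\end{enumerate}

\paragraph{Our results}
We give a single short proof of (A) and (B). It yields the ratio $\frac{1+2q}{1-2q}$ for every metric space, every $\eps\le1$ and every $q<1/2$ (Theorem~\ref{thm:main}). The algorithm follows the predicted optimum and needs to know neither $\eps$ nor $q$. The whole proof is in Sections~\ref{sec:key} and~\ref{sec:finish}, and it relies only on the triangle inequality.

The second theorem of~\cite{IMMR} adds a fallback option, which keeps these guarantees up to a factor $1+O(q)$ and is $O(1/q)$-competitive on every input. We recover this too, using a different switching rule (Theorem~\ref{thm:robust}).

\subsection{Related Work}

The only earlier proof of (A) and (B) that we know is that of~\cite{IMMR}; our comparisons refer to its arXiv version. Khodak, Balcan, Talwalkar and Vassilvitskii~\cite{KBTV} study how to learn the predictions, and start from (A) in its original form.

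The proof in~\cite{IMMR} cuts time at each move of the algorithm or of the optimum, and needs the resulting intervals to be long. For uniform metrics it handles long and short intervals separately. For general metrics it replaces both solutions by ``lazy'' ones that move once every $\eps D$ steps, proves a simulation lemma for lazy solutions, and applies the interval analysis again. The resulting ratios are $\frac{1+4q}{1-4q}$ and $(1+\eps)\frac{1+2q}{1-2q}$, respectively.

We keep the beginning and the end of that proof. From~\cite{IMMR} come the ideas of evaluating both solutions on both sequences, of charging each error twice the distance between the two pages, and of bounding these charges by a fraction of the two solutions' combined cost. Our contribution is Lemma~\ref{lem:window} and its use on overlapping windows. It replaces the partition of time, the case analysis, the lazy solutions and the simulation lemma. For pages that never move, the argument is the familiar reason why a median tolerates a minority of outliers; see, e.g.,~\cite{M}.

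Falling back to a classical algorithm once the predictions fail is also from~\cite{IMMR}. Our rule for when to \emph{start} trusting them is modeled on the ski-rental rule of Purohit, Svitkina and Kumar~\cite{PSK}, which rents until a fraction of the purchase price has been spent. Christianson, Handina and Wierman~\cite{CHW} use a related cost threshold for chasing nested convex bodies.

\section{Preliminaries}

\paragraph{Page Migration}
Fix a metric space $(X,d)$, a starting point $p_0$ and a parameter $D>1$. A \emph{trajectory} is a sequence of points $x_0=p_0,x_1,\dots,x_n$. On the requests $s=(s_1,\dots,s_n)$, its cost at step $t$ is
\[
D\cdot d(x_{t-1},x_t)+d(x_t,s_t).
\]
An online algorithm is given a prediction $\hs=(\hs_1,\dots,\hs_n)$ in advance, and chooses $x_t$ after seeing $s_1,\dots,s_t$. As in~\cite{IMMR}, we take optimal trajectories to exist, as they do when $X$ is finite or Euclidean.

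\begin{definition}[Mismatches]
A step $t$ is a \emph{mismatch} if $s_t\ne\hs_t$. We write $M$ for the set of mismatches.
\end{definition}

Let $\eps\in(0,1]$, and let $L=\eps D$ be a positive integer.

\begin{assumption}\label{as:main}
Every interval of at most $L$ steps contains at most $qL$ mismatches.
\end{assumption}

\begin{remark}
This is the assumption of~\cite{IMMR}, and two boundary cases cause no difficulty. Our proofs use only $L\le D+1$, so a non-integral $\eps D$ may be rounded up. If $n<L$, no assumption is needed: then $n<D$, and staying at $p_0$ is the unique optimum for every input, because straying to a maximum distance $r$ costs at least $Dr$ and saves at most $nr$.
\end{remark}

\paragraph{Notation}
For a trajectory $a$, let $A_t$ and $\hat A_t$ be the total cost of its first $t$ steps on $s$ and on $\hs$, respectively. For trajectories $o$ and $b$ we define $O_t,\hat O_t$ and $B_t,\hat B_t$ in the same way.

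\section{Proof Overview}

\subsection{$\ALG$ under Assumption~\ref{as:main}}

Algorithm $\ALG$, taken from~\cite{IMMR}, computes an optimal trajectory for $\hs$ and follows it. We compare it with $\OPT$, an optimal trajectory for $s$. We will show that under Assumption~\ref{as:main}, \emph{any} two trajectories $a$ and $o$ satisfy
\begin{equation}\label{eq:key}
(A_n-O_n)-(\hat A_n-\hat O_n)\;\le\;2q\,(A_n+O_n).
\end{equation}
A mismatch at which the two pages are at distance $\delta$ contributes at most $2\delta$ to the left side. Two pages at distance $\delta$ have together paid at least $L\delta$ during the last $L$ steps, since they pay both for being apart and for moving apart. So we charge each mismatch to the last $L$ steps, and no step is charged more than $qL$ times.

\subsection{$\ALGRobust$, a robust version of $\ALG$}

The total moving cost $V$ of $\ALG$ is known before the first request, and we treat it as the price of trusting the prediction. We run a classical algorithm until its cost exceeds $qV$, then follow $\ALG$, and return to the classical algorithm if Assumption~\ref{as:main} fails. When the prediction is good, the wait wastes at most $2qV$. When it is bad, \eqref{eq:key} bounds our cost by a constant times the sum of $V$ and the classical cost, and the classical cost already exceeds $qV$.

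\section{The Analysis of $\ALG$}

\begin{theorem}\label{thm:main}
If Assumption~\ref{as:main} holds with $q<1/2$, then $\ALG$ is $\frac{1+2q}{1-2q}$-competitive in every metric space, with no additive constant.
\end{theorem}

For $q\le1/4$ the ratio is at most $1+8q$, so Theorem~\ref{thm:main} contains both (A) and (B).

The ratio is exact for $\ALG$ whenever $L$ is even and $qL$ is an integer. Take $X=\{0,1\}$ with unit distance, $p_0=0$, and $\hs=0101\cdots01$ with $n$ a multiple of $L$. Each pair $01$ costs any trajectory at least $1$, and more than $1$ if the page moves during it. Hence $\ALG$ stays at $0$. Obtain $s$ by changing the first $qL$ zeros in each block of $L$ requests to ones. The mismatches are $L$-periodic, so Assumption~\ref{as:main} holds. Now $\ALG$ pays $(\frac12+q)n$, while moving to $1$ at once costs $D+(\frac12-q)n$. The quotient tends to $\frac{1+2q}{1-2q}$ as $n\to\infty$.

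\subsection{Establishing Eq.~(\ref{eq:key})}\label{sec:key}

Let $a$ and $o$ be arbitrary trajectories. Let $\delta_t=d(a_t,o_t)$, and let $c_t$ be the sum of their costs on $s$ at step $t$. For $t\le0$ put $\delta_t=c_t=0$.

\begin{lemma}\label{lem:window}
For all integers $t\le n$ and $0\le k\le D+1$, we have $k\,\delta_t\le\sum_{u=t-k+1}^{t}c_u$.
\end{lemma}

\begin{proof}
This is trivial if $k=0$ or $t\le0$. Otherwise, the triangle inequality gives
\[
\delta_t\le d(a_t,s_t)+d(o_t,s_t)
\qquad\text{and}\qquad
\delta_t\le\delta_{t-1}+d(a_{t-1},a_t)+d(o_{t-1},o_t).
\]
Add the first inequality to $k-1$ times the second. Since $k-1\le D$, we get $k\,\delta_t\le(k-1)\,\delta_{t-1}+c_t$, and the lemma follows by induction on $k$.
\end{proof}

On the left side of \eqref{eq:key}, all moving costs and all correctly predicted requests cancel. Therefore
\begin{align*}
(A_n-O_n)-(\hat A_n-\hat O_n)
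&=\sum_{t\in M}\Big(\big[d(a_t,s_t)-d(o_t,s_t)\big]+\big[d(o_t,\hs_t)-d(a_t,\hs_t)\big]\Big)\\
&\le\;2\sum_{t\in M}\delta_t
\;\le\;\frac2L\sum_{t\in M}\;\sum_{u=t-L+1}^{t}c_u
\;\le\;2q\sum_{u=1}^{n}c_u
\;=\;2q\,(A_n+O_n).
\end{align*}
The first inequality holds because each bracket is at most $\delta_t$. The second is Lemma~\ref{lem:window} with $k=L$. For the third, $c_u$ occurs once for each mismatch in $\{u,\dots,u+L-1\}$, hence at most $qL$ times by Assumption~\ref{as:main}. This proves \eqref{eq:key}.

\subsection{General Metric Spaces -- Theorem~\ref{thm:main}}\label{sec:finish}

Let $a$ and $o$ be the trajectories of $\ALG$ and $\OPT$. Since $a$ is optimal for $\hs$, we have $\hat A_n\le\hat O_n$. So \eqref{eq:key} gives $A_n-O_n\le2q(A_n+O_n)$, that is, $(1-2q)A_n\le(1+2q)O_n$. \qed

\section{Robust Page Migration}

This section is not needed for Theorem~\ref{thm:main}. Let $a$ be the trajectory of $\ALG$, and let $b$ be the trajectory on $s$ of an arbitrary online algorithm $\ALGOnline$.

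\begin{theorem}\label{thm:robust}
Let $q\le1/4$ and $\lambda\in(0,1]$. There is an online algorithm $\ALGRobust$ that pays at most $(1+2\lambda)A_n$ if Assumption~\ref{as:main} holds, and at most $(8+3/\lambda)B_n$ otherwise.
\end{theorem}

If $\ALGOnline$ is randomized, the bounds hold for every outcome of its coins. Take $\lambda=q$, and let $\ALGOnline$ be constant-competitive, such as Westbrook's algorithm, which is $3$-competitive in every metric space~\cite{W}.\footnote{In the classical convention a request is served before the page moves. Such an algorithm is also valid here, at no greater cost. The classical optimum is at most $(1+1/D)O_n$, as one sees by replacing $o_1$ with $p_0$, so the ratio remains constant.} With Theorem~\ref{thm:main}, we get competitive ratio $1+O(q)$ under Assumption~\ref{as:main} and $O(1/q)$ otherwise. These are the guarantees of~\cite[Theorem~2]{IMMR}, where the algorithm instead follows $\ALG$ with a delay of $6qD$ steps.

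\subsection{Algorithm $\ALGRobust$}

Let $V=D\sum_{t=1}^n d(a_{t-1},a_t)$, which depends only on $\hs$ and satisfies $V\le A_n$. Define two times in $\{0,\dots,n\}$:
\begin{itemize}
\item $U$ is the largest $t$ with $B_t\le\lambda V$;
\item $T$ is the largest $t$ such that the first $t$ steps satisfy Assumption~\ref{as:main}.
\end{itemize}
$\ALGRobust$ simulates $\ALGOnline$ throughout. It serves $s_t$ from $a_t$ if $U<t\le T$, and from $b_t$ otherwise. Once either defining condition fails it fails forever, so the test $U<t\le T$ can be made as soon as $s_t$ arrives. Let $R_t$ be the cost of the first $t$ steps of $\ALGRobust$.

If $U\ge T$, then $R_n=B_n$. If moreover Assumption~\ref{as:main} holds, then $U=T=n$ and $R_n\le\lambda V\le A_n$. So from now on let $U<T$.

Switching between $a$ and $b$ after step $t$ costs at most an extra $D\cdot d(a_t,b_t)$. Since both trajectories start at $p_0$,
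\begin{equation}\label{eq:switch}
D\cdot d(a_t,b_t)\le D\cdot d(a_t,p_0)+D\cdot d(p_0,b_t)\le\min(A_t,V)+B_t.
\end{equation}
Using this for the switch after step $U$, we get
\begin{equation}\label{eq:first}
R_T\le B_U+(A_U+B_U)+(A_T-A_U)=A_T+2B_U.
\end{equation}

\paragraph{Case 1: Assumption~\ref{as:main} holds.}
Here $T=n$, and \eqref{eq:first} gives $R_n\le A_n+2\lambda V\le(1+2\lambda)A_n$.

\paragraph{Case 2: Assumption~\ref{as:main} fails at step $T+1$.}
On $\hs$, the trajectory $b_0,\dots,b_T,a_{T+1},\dots,a_n$ is no cheaper than $a$. Hence
\[
\hat A_T-\hat B_T\le D\cdot d(a_T,b_T)\le V+B_T,
\]
by \eqref{eq:switch}. The first $T$ steps satisfy Assumption~\ref{as:main}, so we may apply \eqref{eq:key} to $a$ and $b$ on these steps. As $q\le1/4$, this gives
\[
A_T-B_T\le V+B_T+\tfrac12(A_T+B_T),\qquad\text{that is,}\qquad A_T\le2V+5B_T.
\]
Now add to \eqref{eq:first} the switch after step $T$ and the remaining steps of $b$:
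\[
R_n\le(A_T+2B_U)+(V+B_T)+(B_n-B_T)\le8B_n+3V.
\]
Finally, $U<n$ means that $B_n>\lambda V$. Thus $R_n\le(8+3/\lambda)B_n$, which proves Theorem~\ref{thm:robust}. \qed

\end{document}
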